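\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Upper heat kernel estimates via one energy inequality]{Upper heat kernel estimates for nonlocal operators via one weighted energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kassmann and Weidner proved the stable-like upper heat kernel estimate for nonlocal operators with a time-dependent jumping kernel that is bounded from above pointwise and has a coercive energy form. We give a short proof of their theorem. The estimate is deduced from Nash's $L^2$-decay by testing the equation with a single explicit function. The proof involves no iteration, no truncated heat kernel and no Meyer decomposition.
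\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
An upper bound for a heat kernel usually has two parts. The on-diagonal part follows from a short argument of Nash \cite{Nas58}, which gives a differential inequality for the $L^2$-norm of a solution. The off-diagonal part takes more work. For uniformly elliptic operators of second order in divergence form, Aronson \cite{Aro67}, \cite{Aro68} obtained it by combining a weighted $L^2$-estimate with the local boundedness of solutions.

For nonlocal operators there is a further obstacle. The heat kernel of $(-\Delta)^{\alpha/2}$ decays only like $|x-y|^{-d-\alpha}$, see \cite{BlGe60}, so it cannot be integrated against exponential weights. The customary remedy is to delete the long jumps, to estimate the heat kernel of the truncated operator, and to restore the long jumps by a comparison result that originates in a construction of Meyer \cite{Mey75}. In this article we show that both the truncated heat kernel and the local boundedness estimate can be dispensed with.

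\subsection{Main result}
Let $d \ge 1$, $\alpha \in (0,2)$ and $0 < T \le \infty$. We study the operators
\[
L_t u(x) = \mathrm{p.v.} \int_{\R^d} (u(z)-u(x))\, k(t;x,z) \dd z,
\]
where $k : (0,T) \times \R^d \times \R^d \to [0,\infty]$ is measurable and $k(t;x,z) = k(t;z,x)$. We impose two conditions, with constants $\lambda, \Lambda > 0$. The first one is
\begin{equation}\label{eq:kupper}\tag{$k_{\le}$}
k(t;x,z) \le \Lambda |x-z|^{-d-\alpha}, \qquad t \in (0,T),\ x,z \in \R^d.
\end{equation}
The second one is that for all $t \in (0,T)$, all balls $B \subset \R^d$ and all $w \in H^{\alpha/2}(B)$,
\begin{equation}\label{eq:klower}\tag{$\cE_{\ge}$}
\int_B \int_B (w(x)-w(z))^2\, k(t;x,z) \dd z \dd x \ge \lambda \int_B \int_B \frac{(w(x)-w(z))^2}{|x-z|^{d+\alpha}} \dd z \dd x.
\end{equation}
The following result is Theorem 1.1 in the article \cite{KaWe23} by Kassmann and Weidner.

\begin{theorem}\label{thm:main}
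Suppose that \eqref{eq:kupper} and \eqref{eq:klower} hold, and denote by $p(y,s;x,\eta)$ the fundamental solution of
\begin{equation}\label{eq:CP}
\partial_t u - L_t u = 0 \ \text{ in } (\eta,T) \times \R^d, \qquad u(\eta) = f \in L^2(\R^d).
\end{equation}
Then, with a constant $c = c(d,\alpha,\lambda,\Lambda)$, we have for all $0 \le \eta < s < T$ and $x,y \in \R^d$
\begin{equation}\label{eq:uhke}
p(y,s;x,\eta) \le c\,(s-\eta)^{-\frac{d}{\alpha}} \left(1 + \frac{|x-y|^{\alpha}}{s-\eta}\right)^{-\frac{d+\alpha}{\alpha}}.
\end{equation}
\end{theorem}

The Cauchy problem determines $p$ only up to null sets in $(x,y)$. The pointwise version is specified in Section \ref{sec:prelim}.

Let us review the known proofs. For time-independent kernels comparable to $|x-z|^{-d-\alpha}$, two-sided bounds were found by probabilistic methods in \cite{BaLe02}, \cite{ChKu03}. Barlow, Grigor'yan and Kumagai \cite{BGK09} deduced the upper bound from \eqref{eq:kupper} and a Nash inequality. They combine Meyer's decomposition with Davies' method in the form of \cite{CKS87}, which is an iteration over weighted $L^q$-norms. For doubling metric measure spaces, see \cite{CKW21} and the recent work \cite{CGS26}.

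Time-dependent kernels with a pointwise lower bound were treated by Davies' method in \cite{MaMi13}. The proof of Theorem \ref{thm:main} in \cite{KaWe23} follows Aronson instead. It consists of a weighted $L^2$-estimate for the truncated equation, a De Giorgi iteration with a tail term, and a time-inhomogeneous Meyer decomposition, which is proved by a maximum principle and an exhaustion by bounded domains. This scheme was adapted to equations with drift in \cite{NNSW23}. Auscher and Niebel \cite{AuNi26} obtain another proof of upper bounds in the parabolic setting from their work on kinetic equations. It uses a Meyer decomposition and a Moser iteration for the solution operators.

Our proof works with the equation \eqref{eq:CP} alone, and its off-diagonal part is one differential inequality. We quote only textbook functional analysis, chiefly Lions' theorem on the solvability of \eqref{eq:CP}. The on-diagonal bound and Nash's inequality are proved along the way. We do not discuss the extension to metric measure spaces in \cite[Section 4]{KaWe23}.

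\subsection{Strategy of proof}
Think of $u(t,x) = p(x,t;0,0)$ for $0 < t \le 1$, and let $R \ge 1$ be a small multiple of the distance at which we want to estimate $u$. We differentiate
\[
E(t) = \int_{\R^d} \big(u(t,x) - \ell(t)\big)_+^2\, H(t,x) \dd x, \qquad H(t,x) = t^{1+\frac{d}{\alpha}}\, R^{\frac{\alpha |x|}{\rho(t)}},
\]
and call a jump long if its length is at least $\rho(t)$. Since $u$ has mass at most one, long jumps raise $u$ at a rate of at most $\Lambda \rho^{-d-\alpha}$. They disappear from the computation if the level $\ell$ rises at the same rate. Short jumps contribute at most $cE/t$.

The factor $t^{1+d/\alpha}$ is there to offset the singularity $\|u(t)\|_2^2 \le c t^{-d/\alpha}$. Its derivative produces another term $cE/t$, and $1/t$ is not integrable. The key observation is that both terms are absorbed if the radius \emph{shrinks to zero at the initial time}, namely $\rho(t) = R t^{\eps}$. Then the second factor of $H$ decreases in time, and its derivative dominates wherever this factor is large. What remains is
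\[
E'(t) \le c\, t^{\frac{d}{\alpha}} \|u(t)\|_2^2 \le c.
\]
For small $\eps$ the function $\rho^{-d-\alpha}$ is still integrable, so $\ell(1) \le cR^{-d-\alpha}$. Hence, far from the origin, $u(1)$ is bounded by $cR^{-d-\alpha}$ plus a function whose $L^2$-norm is at most $cR^{-d-\alpha}$. The semigroup property converts this into \eqref{eq:uhke}.

Several ingredients are borrowed. Weighted $L^2$-estimates and the final use of the semigroup property go back to Aronson. The treatment of short jumps follows \cite[Lemma 3.1]{KaWe23}, and our weight is modeled on the one in that article, where $\rho$ is constant. Absorbing a nonlocal tail into a time-dependent level is a device from regularity theory, see \cite{KaWe24}, \cite[Section 2]{NNSW23}, \cite{KWZ26}. Here it replaces Meyer's decomposition. On manifolds, Grigor'yan \cite{Gri97} showed that an on-diagonal bound implies a weighted $L^2$-bound without any mean value inequality. He sums over a sequence of times tending to zero, and the shrinking radius can be viewed as a continuous counterpart of that sequence. To our knowledge, the new point is the choice of $\rho(t)$ and $H$ that makes these ingredients fit into a single inequality.

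\subsection{Outline}
Section \ref{sec:prelim} fixes the solution concept and contains Nash's estimate. Theorem \ref{thm:main} is proved in Section \ref{sec:method}. A routine chain rule is verified in Section \ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelim}

The material of this section is standard, and we include proofs to keep the article self-contained. From now on \eqref{eq:kupper} and \eqref{eq:klower} are in force, and $c, c_1, c_2, \dots$ are positive constants depending only on $d,\alpha,\lambda,\Lambda$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$ and $(\cdot,\cdot)$ for the scalar product of $L^2(\R^d)$. A \emph{density} is a function $f \in L^2(\R^d)$ with $f \ge 0$ and $\|f\|_1 = 1$.

Let $V = H^{\alpha/2}(\R^d)$, with $\|w\|_V^2 = \|w\|_2^2 + [w]^2$ and $[w]^2 = \iint (w(x)-w(z))^2 |x-z|^{-d-\alpha} \dd z \dd x$. The form associated with $L_t$ is
\[
\cE_t(w,\varphi) = \frac12 \iint (w(x)-w(z))(\varphi(x)-\varphi(z))\, k(t;x,z) \dd z \dd x.
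\]
Letting $B$ increase to $\R^d$ in \eqref{eq:klower}, and using \eqref{eq:kupper}, we find
\begin{equation}\label{eq:comparable}
\lambda [w]^2 \le 2\cE_t(w,w) \le \Lambda [w]^2, \qquad w \in V.
\end{equation}

For $0 \le \eta < s < T$ put $W(\eta,s) = \{u \in L^2((\eta,s);V) : \partial_t u \in L^2((\eta,s);V')\}$. We use two classical facts due to Lions, see \cite[Chapter XVIII]{DaLi92}. The second one applies because of \eqref{eq:comparable}.
\begin{itemize}
\item[(L1)] The space $W(\eta,s)$ contains $C^1([\eta,s];V)$ as a dense subspace and embeds continuously into $C([\eta,s];L^2(\R^d))$. For $u,w \in W(\eta,s)$, the function $t \mapsto (u(t),w(t))$ is absolutely continuous with derivative $\langle \partial_t u, w\rangle + \langle \partial_t w, u\rangle$.
\item[(L2)] For each $f \in L^2(\R^d)$ there is exactly one $u \in W(\eta,s)$ such that $u(\eta) = f$ and, for a.e.\ $t$, $\langle \partial_t u(t), \varphi\rangle + \cE_t(u(t),\varphi) = 0$ for all $\varphi \in V$.
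\end{itemize}
We call $u$ the solution of \eqref{eq:CP} and write $u(t) = P_{\eta,t} f$. The operators $P_{\eta,t}$ are linear contractions of $L^2(\R^d)$ by (L1), and $P_{\eta,s} = P_{t,s} P_{\eta,t}$ by uniqueness. Only the values of $k$ at times in $(\eta,s)$ enter $P_{\eta,s}$, and our assumptions are invariant under translation and reversal of time.

The fundamental solution is the integral kernel of $P_{\eta,s}$, that is,
\[
P_{\eta,s} f(y) = \int_{\R^d} p(y,s;x,\eta) f(x) \dd x.
\]
Its existence is assumed in \cite{KaWe23} and will also follow from our proof. We choose the version whose value at every point is the upper limit, as $r \to 0$, of its averages over $B_r(y) \times B_r(x)$. This is possible by Lebesgue's differentiation theorem. Once \eqref{eq:uhke} is known for this version, it holds almost everywhere for any other one. It then holds everywhere for any version that is continuous in each space variable, such as the H\"older continuous one considered in \cite{KaWe23}.

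\begin{remark}
The weak formulation in \cite{KaWe23} omits the factor $\frac12$ in $\cE_t$, which amounts to replacing $k$ by $2k$. Apart from this, a solution $u$ in the sense of that article agrees with ours. Indeed, compactly supported functions are dense in $V$, so the equation gives $u \in W(\eta',s)$ and $u(s) = P_{\eta',s} u(\eta')$ for $\eta < \eta' < s$. Thus $\|u(s) - P_{\eta,s} f\|_2 \le \|u(\eta') - P_{\eta,\eta'} f\|_2 \to 0$ as $\eta' \searrow \eta$.
\end{remark}

The first lemma records the effect of testing the equation with $(u-\ell)_+ H$.

\begin{lemma}\label{lemma:test}
Let $u(t) = P_{\eta,t} f$ with $f \in L^2(\R^d)$. Let $\ell \in C^1([\eta,s])$ be strictly positive, and let $H : [\eta,s] \times \R^d \to [0,\infty)$ be bounded and Lipschitz continuous. Put $v = (u-\ell)_+$ and $\varphi = vH$. Then $t \mapsto \int v^2 H \dd x$ is absolutely continuous on $[\eta,s]$, and for a.e.\ $t$
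\begin{equation}\label{eq:chain}
\frac{\mathrm{d}}{\mathrm{d}t} \int v^2 H \dd x = -2\cE_t(u,\varphi) - 2\ell' \int \varphi \dd x + \int v^2\, \partial_t H \dd x.
\end{equation}
Moreover, at each fixed time,
\begin{equation}\label{eq:algebra}
(u(z)-u(x))(\varphi(x)-\varphi(z)) \le v(x)v(z) \big(H^{1/2}(x) - H^{1/2}(z)\big)^2.
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{eq:chain} is the chain rule, see Section \ref{sec:appendix}. If $\varphi(x) > 0$, then $u(x) = v(x) + \ell$, while $u(z) \le v(z) + \ell$ always holds. Hence $(u(z)-u(x))\varphi(x) \le (v(z)-v(x))\varphi(x)$. Adding the same inequality with $x$ and $z$ exchanged, we bound the left-hand side of \eqref{eq:algebra} by
\begin{align*}
(v(z)-v(x))(\varphi(x)-\varphi(z)) &= v(x)v(z) \big(H^{1/2}(x) - H^{1/2}(z)\big)^2\\
&\quad - \big(v(x)H^{1/2}(x) - v(z)H^{1/2}(z)\big)^2. \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lemma:markov}
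The adjoint of $P_{\eta,s}$ is the solution operator $\widehat P_{\eta,s}$ of the kernel $k(\eta+s-t;x,z)$. If $f$ is a density, then $P_{\eta,s} f \ge 0$ and $\|P_{\eta,s} f\|_1 \le 1$.
\end{lemma}

\begin{proof}
Let $f,g \in L^2(\R^d)$. By (L1) and the symmetry of $\cE_t$, the function $t \mapsto (P_{\eta,t} f, \widehat P_{\eta,\eta+s-t}\, g)$ has derivative zero. Its values at $t = s$ and $t = \eta$ give the first claim.

Now apply Lemma \ref{lemma:test} with $H = 1$ and a constant $\ell > 0$. It shows that $\|(u(t)-\ell)_+\|_2$ is nonincreasing. Thus $f \le \ell$ implies $P_{\eta,s} f \le \ell$, and likewise for $\widehat P_{\eta,s}$. If $f$ is a density, we apply this to $-f$ and let $\ell \searrow 0$ to obtain $P_{\eta,s} f \ge 0$. Finally, $\int_B P_{\eta,s} f \dd x = (f, \widehat P_{\eta,s} \mathbf{1}_B) \le 1$ for every ball $B$.
\end{proof}

\begin{lemma}[Nash's estimate]\label{lemma:nash}
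Let $f$ be a density and $0 < h \le \|f\|_2^{-2\alpha/d}$. Then
\[
\|P_{\eta,t} f\|_2^2 \le c\,(t-\eta+h)^{-\frac{d}{\alpha}}, \qquad \eta \le t < T.
\]
\end{lemma}

\begin{proof}
Let $w \in V \setminus \{0\}$ with $\|w\|_1 \le 1$. Expanding the square, we get for every $r > 0$
\[
r^{d+\alpha} [w]^2 \ge \iint_{|x-z|<r} (w(x)-w(z))^2 \dd z \dd x \ge 2|B_r| \|w\|_2^2 - 2.
\]
The choice $|B_r| \|w\|_2^2 = 2$ yields Nash's inequality $[w]^2 \ge c_1 \|w\|_2^{2+2\alpha/d}$. By Lemma \ref{lemma:markov} it applies to $u(t) = P_{\eta,t} f$. In view of \eqref{eq:comparable}, the function $m(t) = \|u(t)\|_2^2$ therefore satisfies
\[
m' = -2\cE_t(u,u) \le -\lambda c_1 m^{1+\alpha/d}.
\]
As long as $m > 0$, this means $(m^{-\alpha/d})' \ge c_2$. Hence $m(t)^{-\alpha/d} \ge h + c_2(t-\eta)$.
\end{proof}

\section{The weighted energy inequality}\label{sec:method}

For $\rho > 0$ we denote the carr\'e du champ of the short jumps by
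\[
\Gamma_\rho(w)(x) = \int_{B_\rho(x)} (w(x)-w(z))^2\, |x-z|^{-d-\alpha} \dd z.
\]
We begin by showing that a rising level removes the long jumps from Aronson's estimate.

\begin{lemma}\label{lemma:energy}
In the setting of Lemma \ref{lemma:test}, assume that $f$ is a density and that $\ell' = \Lambda \rho^{-d-\alpha}$ for a function $\rho : [\eta,s] \to (0,\infty)$. Then for a.e.\ $t$
\[
\frac{\mathrm{d}}{\mathrm{d}t} \int v^2 H \dd x \le \int v^2 \Big( \partial_t H + \Lambda \Gamma_{\rho(t)}(H^{1/2}) \Big) \dd x.
\]
\end{lemma}

\begin{proof}
We split
\[
-2\cE_t(u,\varphi) = \iint (u(z)-u(x))(\varphi(x)-\varphi(z))\, k(t;x,z) \dd z \dd x = J_1 + J_2,
\]
where $J_1$ is the integral over $\{|x-z| < \rho(t)\}$ and $J_2$ is the rest. By \eqref{eq:algebra}, \eqref{eq:kupper} and the inequality $v(x)v(z) \le \frac12 (v^2(x) + v^2(z))$,
\[
J_1 \le \Lambda \int v^2\, \Gamma_{\rho(t)}(H^{1/2}) \dd x.
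\]
Since $u, \varphi \ge 0$, we also have $(u(z)-u(x))(\varphi(x)-\varphi(z)) \le u(z)\varphi(x) + u(x)\varphi(z)$. Together with \eqref{eq:kupper} and $\|u(t)\|_1 \le 1$, this gives
\[
J_2 \le 2\Lambda \rho(t)^{-d-\alpha} \|u(t)\|_1 \int \varphi \dd x \le 2\ell'(t) \int \varphi \dd x.
\]
We insert both bounds into \eqref{eq:chain}.
\end{proof}

Next, we choose the radius, the level and the weight. Let $R \ge 1$, and let $\delta : \R^d \to [0,\infty)$ be bounded and $1$-Lipschitz. Put $\eps = \frac{1}{2(d+\alpha)}$ and define, for $0 < t \le 2$,
\begin{equation}\label{eq:choice}
\rho(t) = R\, t^{\eps}, \qquad \ell(t) = 2\Lambda R^{-d-\alpha} \sqrt{t}, \qquad H(t,x) = t^{1+\frac{d}{\alpha}}\, R^{\frac{\alpha \delta(x)}{\rho(t)}}.
\end{equation}
Then $\ell' = \Lambda \rho^{-d-\alpha}$, and $H$ is bounded and Lipschitz continuous on $[h,2] \times \R^d$ for each $h \in (0,2)$.

\begin{lemma}\label{lemma:H}
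With a constant $c$ that is independent of $R$ and $\delta$,
\[
\partial_t H + \Lambda \Gamma_{\rho(t)}(H^{1/2}) \le c\, t^{\frac{d}{\alpha}} \qquad \text{in } (0,2] \times \R^d.
\]
\end{lemma}

\begin{proof}
Write $H = t^{1+d/\alpha} e^{\psi}$, where $\psi = \beta \delta / \rho \ge 0$ and $\beta = \alpha \log R$. Since $\partial_t \psi = -\eps \psi / t$,
\[
\partial_t H = \Big( 1 + \frac{d}{\alpha} - \eps \psi \Big) \frac{H}{t}.
\]
Fix $t$, and let $\theta = |x-z|/\rho \le 1$. Then $|\psi(z)-\psi(x)| \le \theta \beta$. By convexity of the exponential function,
\[
\big| e^{(\psi(z)-\psi(x))/2} - 1 \big| \le e^{\theta\beta/2} - 1 \le \theta e^{\beta/2} = \theta R^{\alpha/2}.
\]
Consequently,
\[
\Gamma_{\rho}(H^{1/2}) \le H\, \frac{R^{\alpha}}{\rho^{2}} \int_{B_\rho(0)} |z|^{2-d-\alpha} \dd z = c_1 \frac{R^\alpha}{\rho^{\alpha}}\, H = c_1 t^{-\eps\alpha} H \le 2c_1 \frac{H}{t},
\]
because $\eps\alpha < 1$ and $t \le 2$. With $c_2 = 1 + d/\alpha + 2c_1\Lambda$ we arrive at
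\[
\partial_t H + \Lambda \Gamma_{\rho}(H^{1/2}) \le t^{\frac{d}{\alpha}} (c_2 - \eps\psi)\, e^{\psi}.
\]
The function $(c_2 - \eps\psi) e^{\psi}$ is negative where $\psi > c_2/\eps$, and at most $c_2 e^{c_2/\eps}$ elsewhere.
\end{proof}

The two lemmas and Nash's estimate yield an off-diagonal bound in $L^2$. Set $N = 4(d+\alpha)/\alpha$.

\begin{theorem}\label{thm:aux}
Let $f$ be a density that vanishes outside a set $A \subset \R^d$. Then for all $R \ge 1$ and $0 \le \eta < T-1$
\[
\int_{\{\dist(x,A) \ge NR\}} \big( P_{\eta,\eta+1} f(x) - 3\Lambda R^{-d-\alpha} \big)_+^2 \dd x \le c\, R^{-2(d+\alpha)}.
\]
\end{theorem}

\begin{proof}
Let $h = \min\{1, \|f\|_2^{-2\alpha/d}\}$. After a translation in time we may assume that $\eta = h$. Then Lemma \ref{lemma:nash} states that $u(t) = P_{h,t} f$ satisfies $\|u(t)\|_2^2 \le c_1 t^{-d/\alpha}$ on $[h,h+1]$.

Define $\rho, \ell, H$ by \eqref{eq:choice} with $\delta(x) = \min\{\dist(x,A), NR\}$, and let
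\[
E(t) = \int \big(u(t,x) - \ell(t)\big)_+^2\, H(t,x) \dd x.
\]
As $\delta = 0$ on $A$, we have $E(h) \le h^{1+d/\alpha} \|f\|_2^2 \le 1$. Since $0 \le (u-\ell)_+ \le u$, Lemmas \ref{lemma:energy} and \ref{lemma:H} give
\[
E'(t) \le c_2\, t^{\frac{d}{\alpha}} \|u(t)\|_2^2 \le c_1 c_2 \qquad \text{for a.e. } t \in (h,h+1).
\]
Thus $E(h+1) \le 1 + c_1 c_2$. At the time $t = h+1 \in [1,2]$ we have $\ell(t) \le 3\Lambda R^{-d-\alpha}$ and $\rho(t) \le 2R$. In particular, $H(t,x) \ge R^{\alpha N/2} = R^{2(d+\alpha)}$ whenever $\dist(x,A) \ge NR$. The claim follows.
\end{proof}

It remains to pair a solution of the equation with a solution of the time-reversed equation.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $a > 0$ by $a^\alpha = (s-\eta)/2$. The kernel $a^{d+\alpha} k(\eta + a^\alpha t; ax, az)$ satisfies \eqref{eq:kupper} and \eqref{eq:klower} with the same constants, and its fundamental solution between the times $0$ and $2$ is $a^d p(ay,s;ax,\eta)$. It is therefore enough to take $\eta = 0$, $s = 2$, and to prove
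\begin{equation}\label{eq:goal}
p(y,2;x,0) \le c\,(1+|x-y|)^{-d-\alpha}.
\end{equation}

Given densities $f$ and $g$, put $F = P_{0,1} f$ and $G = \widehat P_{1,2}\, g$. By Lemmas \ref{lemma:markov} and \ref{lemma:nash}, both functions are nonnegative, their $L^1$-norms are at most $1$, and their $L^2$-norms are at most $c_1$. Hence
\begin{equation}\label{eq:pairing}
0 \le (P_{0,2} f, g) = \int FG \dd z \le c_1^2.
\end{equation}
By linearity, $P_{0,2}$ extends to a bounded operator from $L^1(\R^d)$ to $L^\infty(\R^d)$. Every such operator has a bounded integral kernel \cite{DuPe40}. So $p$ exists, and $0 \le p(y,2;x,0) \le c_1^2$. This proves \eqref{eq:goal} for $|x-y| \le 4N$.

Now let $R = |x-y|/(4N) > 1$. For $0 < r \le 1$ choose $f = |B_r|^{-1} \mathbf{1}_{B_r(x)}$ and $g = |B_r|^{-1} \mathbf{1}_{B_r(y)}$. The sets
\[
D_x = \{z : |z-x| \ge 2NR\}, \qquad D_y = \{z : |z-y| \ge 2NR\}
\]
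cover $\R^d$. Each point of $D_x$ has distance at least $NR$ from $B_r(x)$. By Theorem \ref{thm:aux},
\[
\int_{D_x} FG \dd z \le 3\Lambda R^{-d-\alpha} \|G\|_1 + \big\| (F - 3\Lambda R^{-d-\alpha})_+ \big\|_{L^2(D_x)} \|G\|_2 \le c_2 R^{-d-\alpha}.
\]
Theorem \ref{thm:aux} also applies to the time-reversed kernel. Exchanging the roles of $F$ and $G$, we get the same bound for the integral over $D_y$. By \eqref{eq:pairing}, the average of $p(\cdot,2;\cdot,0)$ over $B_r(y) \times B_r(x)$ is therefore at most $2c_2 R^{-d-\alpha}$. Letting $r \to 0$, we obtain \eqref{eq:goal}.
\end{proof}

\begin{remark}
Condition \eqref{eq:klower} was used only through its global consequence \eqref{eq:comparable}. The identities $\int p(y,s;x,\eta) \dd x = 1$ and $p(y,s;x,\eta) = p(x,s;y,\eta)$, which are among the standing assumptions in \cite{KaWe23}, were not needed.
\end{remark}

\section{Appendix}\label{sec:appendix}

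We justify the differentiation in Lemma \ref{lemma:test} by the usual approximation.

\begin{proof}[Proof of \eqref{eq:chain}]
By (L1), there are $u_n \in C^1([\eta,s];V)$ that converge to $u$ in $W(\eta,s)$, and hence in $C([\eta,s];L^2(\R^d))$. Put $v_n = (u_n - \ell)_+$. Since $\min \ell > 0$, Chebyshev's inequality bounds the measures of $\{v_n(t) > 0\}$ and $\{v(t) > 0\}$ uniformly in $n$ and $t$. As $|v_n - v| \le |u_n - u|$, it follows that $v_n(t) \to v(t)$ in $L^2(\R^d)$ and in $L^1(\R^d)$, uniformly in $t$.

The chain rule in the variable $t$ and Fubini's theorem give, for $\tau \in [\eta,s]$,
\begin{equation}\label{eq:chainn}
\left[ \int v_n^2 H \dd x \right]_{t=\eta}^{t=\tau} = \int_\eta^\tau \left( 2\langle \partial_t u_n, v_n H\rangle - 2\ell' \int v_n H \dd x + \int v_n^2\, \partial_t H \dd x \right) \mathrm{d}t.
\end{equation}
We have $\|v_n(t)\|_V \le \|u_n(t)\|_V$. Multiplication by $H(t)$ is bounded on $V$, uniformly in $t$, because $H$ is bounded and Lipschitz continuous and $\alpha < 2$. So the sequence $v_n H$ is bounded in $L^2((\eta,s);V)$, and it converges weakly in this space to $\varphi = vH$. Since $\partial_t u_n \to \partial_t u$ strongly in $L^2((\eta,s);V')$, we can pass to the limit in each term of \eqref{eq:chainn}. Finally, $\langle \partial_t u, \varphi\rangle = -\cE_t(u,\varphi)$ for a.e.\ $t$ by (L2). This proves the absolute continuity and \eqref{eq:chain}.
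\end{proof}

\end{document}
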